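\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,framed,cite}
\newtheorem{theorem}{{\bf Theorem}}
\newenvironment{definition}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Definition}]}{\end{trivlist}}

\begin{document}

\title{A Short Proof of Whittle Index Optimality for Two Sources
with General Functions of Age of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two sources that share a reliable channel to a monitor, each paying an arbitrary non-decreasing function of its Age of Information. Tripathi and Modiano showed that the Whittle index policy minimizes the time-average cost of this system. Their proof goes through the existence of an optimal cycle and three structural theorems about optimal policies. We give a short, self-contained proof that needs none of these. After the first slot, one of the two sources always has age one, so a single fixed number lies between the two indices at all times. With that number as the activation charge, the Whittle policy acts optimally on each source separately, and the theorem follows by summing one inequality over sources and time. The proof also gives the optimal cost explicitly, and shows that the Whittle policy is within an additive constant of optimal over every finite horizon.
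\end{abstract}

\section{Introduction}

Remote estimation, tracking and control all need recent measurements, and the sensors that supply them must often take turns on one channel. Age of Information (AoI) measures how stale the receiver's knowledge is: it is the time since the newest delivered measurement was taken~\cite{kaul}.

Scheduling for weighted sums of ages was studied in \cite{kadota}, where a Whittle index was derived for linear costs. Nonlinear costs of age were proposed in \cite{sun}. For such costs and reliable channels, optimal cyclic schedules were obtained in \cite{jhun}.

In \cite{tm}, Tripathi and Modiano derived the Whittle index for general non-decreasing costs. Their main optimality result \cite[Theorem 3]{tm} is that the index policy is exactly optimal for two sources with reliable channels. The proof starts from the optimal cycle of \cite{jhun} and splices cycles to establish a switching property. It then extends this property to the whole state space and shows by induction that a policy with the property is an index policy \cite[Theorems 4--6]{tm}. Finally, it compares the optimal cycle with its neighbors.

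Closely related problems have been studied in maintenance and in sensor scheduling. Optimal policies for servicing two objects are determined in \cite{anily}, and an optimal periodic schedule for two Gauss--Markov systems is constructed in \cite{shi}. In \cite{han}, the authors treat any number of linear systems and give a lower bound based on duty cycles, which certifies optimality when some schedule attains it.

In this work, we prove \cite[Theorem 3]{tm} directly, using no result from the literature. We do not need to know that an optimal policy exists or what it looks like. The cost functions may be bounded or have flat stretches, the indices may tie, and the initial ages are arbitrary.

The tools are classical. Charging for activations is Whittle's relaxation \cite{whittle}, and the optimality criterion is complementary slackness, as stated for AoI models in \cite[Proposition 1]{nino}. Per-arm potential functions are used to analyze index policies in \cite{guha}. Our solution of the single-source problem is a form of the water-filling and threshold rules of \cite{sun,cyr}, in which the threshold equals the optimal average cost. What we add is the observation that one explicit charge separates the two indices at all times, together with a bounded potential that handles all cost functions at once.

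Section~\ref{sec:model} sets up the model and Section~\ref{sec:rmab} explains the approach. Section~\ref{sec:rel} states the results and discusses larger systems. The complete proofs are in the two appendices.

\section{Model}
\label{sec:model}

There are two sources, and at most one of them transmits in each slot $t=1,2,\dots$. Let $u_i(t)=1$ if source $i$ transmits in slot $t$, and $u_i(t)=0$ otherwise. Every transmission succeeds, so the age of source $i$ obeys
\begin{equation}
\label{eq:age}
A_i(t+1)=
\begin{cases}
1, & \text{if } u_i(t)=1,\\
A_i(t)+1, & \text{if } u_i(t)=0.
\end{cases}
\end{equation}
The initial ages are any fixed elements of $\mathbb{Z}^+=\{1,2,\dots\}$.

Source $i$ has a non-decreasing cost function $f_i:\mathbb{Z}^+\to[0,\infty)$. As in \cite{tm}, the cost of a policy $\pi$ is
\begin{equation}
\label{eq:J}
J(\pi)=\sum_{i=1}^{2}\limsup_{T\to\infty}\frac1T\,
\mathbb{E}\bigg[\sum_{t=1}^{T}f_i\big(A_i(t)\big)\bigg].
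\end{equation}
A policy is optimal if it minimizes $J$ among all causal policies, including randomized and history-dependent ones.

\section{Restless Multi-Armed Bandit Formulation}
\label{sec:rmab}

Each source is an arm of a restless bandit, with its age as its state. The arms interact only through the constraint $u_1(t)+u_2(t)\le1$. Whittle's relaxation drops this constraint and charges a price $C\ge0$ for each activation, which leaves a separate problem for each arm.

If $\lambda_i$ is the optimal average cost of arm $i$ at price $C$, then $\lambda_1+\lambda_2-C$ is a lower bound for the original problem. A policy attains this bound if it uses every slot and acts optimally on both arms at the \emph{same} price. In general, an index policy does not do so, because the price that separates its active arm from its resting arms changes over time. We show that with two sources the price can be held fixed.

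\section{Reliable Channels}
\label{sec:rel}

We begin with one arm.

\begin{framed}
\begin{definition}
\textit{Decoupled Problem}\\
An arm of age $h$ either rests ($u=0$) and moves to age $h'=h+1$, or is activated ($u=1$) and moves to age $h'=1$. The step costs $f(h')+Cu$, where $f:\mathbb{Z}^+\to[0,\infty)$ is non-decreasing and $C\ge0$.
\end{definition}
\end{framed}

The Whittle index of this arm, as given in \cite{tm}, is
\begin{equation}
\label{eq:W}
W(h)=hf(h+1)-\sum_{j=1}^{h}f(j).
\end{equation}
It is non-negative and non-decreasing, since $W(1)=f(2)-f(1)$ and $W(h)-W(h-1)=h\big(f(h+1)-f(h)\big)$. Activating the arm once every $k$ slots has average cost $\big(C+\sum_{j\le k}f(j)\big)/k$, and we set
\begin{equation}
\label{eq:lam}
\lambda=\inf_{k\ge1}\frac1k\bigg(C+\sum_{j=1}^{k}f(j)\bigg).
\end{equation}

\begin{framed}
\begin{theorem}
\label{thm:one}
There is a function $S:\mathbb{Z}^+\to[0,C]$ such that every step of the decoupled problem satisfies
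\begin{equation}
\label{eq:step}
f(h')+Cu\ \ge\ \lambda+S(h)-S(h').
\end{equation}
Equality holds if $u=0$ and $W(h)\le C$, and also if $u=1$ and $W(h)\ge C$.
\end{theorem}
\end{framed}

\begin{IEEEproof}
See Appendix~\ref{pf:one}.
\end{IEEEproof}

In words, up to a bounded telescoping term, every step costs at least $\lambda$, and a step that agrees with the index costs exactly $\lambda$. Let $W_i$, $\lambda_i$ and $S_i$ denote these quantities for the cost function $f_i$.

\begin{framed}
\begin{definition}
\textit{Whittle Index Policy}\\
In each slot, $\pi^W$ activates a source with the largest value of $W_i(A_i(t))$. Ties are resolved by any fixed function of the current ages.
\end{definition}
\end{framed}

\begin{framed}
\begin{theorem}
\label{thm:two}
For two sources with reliable channels, the Whittle index policy is exactly optimal. Its cost is $\Lambda=\lambda_1+\lambda_2-C$, where the charge is
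\begin{equation}
\label{eq:C}
C=\max\{W_1(1),W_2(1)\}.
\end{equation}
\end{theorem}
\end{framed}

\begin{IEEEproof}
From the second slot on, the charge \eqref{eq:C} lies between the two current indices, so $\pi^W$ achieves equality in \eqref{eq:step} for both arms. Appendix~\ref{pf:two} gives the details.
\end{IEEEproof}

As an illustration, the costs $(f_1,f_2)=(13x,x^2)$ give $\Lambda=26+9-13=22$, and the costs $(x^2,3^x)$ give $\Lambda=5.5+9-6=8.5$. The averages over $500$ slots reported in \cite[Table I]{tm} are $21.95$ and $8.48$.

The proof also shows that, over slots $3,\dots,T+2$, no schedule beats $\pi^W$ by more than $4C$ in total cost, whatever the value of $T$. This bound holds even if ties are resolved in a time-varying way.

\subsection{More Than Two Sources}

The same argument applies to $N$ sources when $N-1$ of them may transmit in each slot. Take $C$ to be the second smallest of the numbers $W_i(1)$. After the first slot, all sources but one have age one, so the smallest current index is at most $C$. By monotonicity, all the other indices are at least $C$. Resting a source of smallest index therefore gives equality in \eqref{eq:step} for every arm. Hence it minimizes the time-average of the total cost, with value $\sum_i\lambda_i-(N-1)C$. An analogous optimality result for $N-1$ out of $N$ stochastically identical Markov channels appears in \cite{liu}.

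With one transmission per slot, the theorem already fails for three sources. For $0<\epsilon<1$, let
\[
f_1=\epsilon\,\mathbf{1}_{\{x\ge2\}},\quad
f_2=2\cdot\mathbf{1}_{\{x\ge3\}},\quad
f_3=\mathbf{1}_{\{x\ge4\}}.
\]
Then $W_1=\epsilon$, $W_2=4\cdot\mathbf{1}_{\{h\ge2\}}$ and $W_3=3\cdot\mathbf{1}_{\{h\ge3\}}$. Starting from $(1,1,1)$, the index policy passes through $(1,2,2)$ and $(2,1,3)$, and then repeats the cycle
\[
(3,2,1)\to(4,1,2)\to(1,2,3)\to(2,1,4).
\]
Its average cost is $(1+3\epsilon)/4$, while alternating between sources $2$ and $3$ costs only $\epsilon$. The ratio is unbounded as $\epsilon\to0$. This remains true if $\epsilon$ is added to each $f_i$ to make it strictly positive.

\section{Conclusion}

The Whittle index policy is optimal for two sources because one fixed charge always separates the index of the active source from that of the resting source. This replaces the structural analysis of optimal policies by a telescoping sum. The argument relies on some source having age one in every slot after the first. Unreliable channels break this property, and bounding the resulting loss is a natural next question.

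\appendix

\subsection{Proof of Theorem \ref{thm:one}}
\label{pf:one}

Write $x^+=\max\{x,0\}$ and define
\[
V(y)=\sum_{j=1}^{\infty}\big(y-f(j)\big)^+,\qquad
S(h)=\sum_{j=1}^{h}\big(\lambda-f(j)\big)^+.
\]
Thus $V(y)\in[0,\infty]$ is the volume of water that fills the staircase $f$ to level $y$. Since $f$ is non-decreasing, the positive terms of $V(y)$ come first. Hence $V(y)\le C$ if and only if $\sum_{j\le k}(y-f(j))\le C$ for all $k$. Comparing with \eqref{eq:W} and \eqref{eq:lam}, we obtain
\begin{equation}
\label{eq:V}
W(h)=V\big(f(h+1)\big),\qquad V(y)\le C\iff y\le\lambda .
\end{equation}
In particular, $0\le S(h)\le V(\lambda)\le C$. Also $\lambda\ge f(1)$, so $S(1)=\lambda-f(1)$.

\textbf{Case 1} ($u=0$). The left side of \eqref{eq:step} minus the right side is
\[
f(h+1)-\lambda+\big(\lambda-f(h+1)\big)^+=\big(f(h+1)-\lambda\big)^+\ge0.
\]
If $W(h)\le C$, then $f(h+1)\le\lambda$ by \eqref{eq:V}, and the difference is zero.

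\textbf{Case 2} ($u=1$). The left side minus the right side is
\[
f(1)+C-\lambda-S(h)+S(1)=C-S(h)\ge0.
\]
Suppose $W(h)\ge C$. On the interval $[f(1),f(h+1)]$, only the first $h$ terms of $V$ can be nonzero, so $V$ rises continuously from $0$ to $W(h)$. Pick $y$ in this interval with $V(y)=C$. Then $y\le\lambda$ by \eqref{eq:V}, so
\[
S(h)\ge\sum_{j=1}^{h}\big(y-f(j)\big)^+=C,
\]
and the difference is zero. \hfill$\blacksquare$

\smallskip
\textit{Remark} (not needed for Theorem~\ref{thm:two}). The two conditions for equality are also necessary. In Case 1 this is \eqref{eq:V}. In Case 2, $S(h)=C\ge S(h+1)$ forces $f(h+1)\ge\lambda$, so $W(h)\ge V(\lambda)\ge S(h)=C$. Thus $(\lambda,S)$ solves the Bellman equation of the decoupled problem, with activation optimal exactly when $W(h)\ge C$ and rest optimal exactly when $W(h)\le C$. This confirms that the arm is indexable with index \eqref{eq:W}.

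\subsection{Proof of Theorem \ref{thm:two}}
\label{pf:two}

Apply Theorem~\ref{thm:one} to both sources with the charge \eqref{eq:C}. Let
\[
c(t)=\sum_{i=1}^{2}f_i(A_i(t)),\qquad
\Phi(t)=\sum_{i=1}^{2}S_i(A_i(t))\in[0,2C].
\]
Adding the two copies of \eqref{eq:step} and using $u_1(t)+u_2(t)\le1$, we get, on every sample path of every policy,
\begin{equation}
\label{eq:sum}
c(t+1)\ \ge\ \Lambda+\Phi(t)-\Phi(t+1).
\end{equation}

Under $\pi^W$, for every $t\ge2$,
\begin{equation}
\label{eq:sep}
\min_i W_i\big(A_i(t)\big)\ \le\ C\ \le\ \max_i W_i\big(A_i(t)\big).
\end{equation}
The left inequality holds because the source activated in slot $t-1$ has age one. The right inequality holds because each $W_i$ is non-decreasing. So $\pi^W$ activates one source, whose index is at least $C$, and rests the other, whose index is at most $C$. By Theorem~\ref{thm:one}, \eqref{eq:sum} is then an equality.

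Summing over $t=2,\dots,T+1$ gives
\begin{align*}
\textstyle\sum_{t=3}^{T+2}c(t)&\ge T\Lambda-2C &&\text{under every policy},\\
\textstyle\sum_{t=3}^{T+2}c(t)&\le T\Lambda+2C &&\text{under }\pi^W.
\end{align*}
The cost of the first two slots is bounded in terms of the initial ages. A sum of upper limits is at least the upper limit of the sum, so $J(\pi)\ge\Lambda$ for every $\pi$. Under $\pi^W$, the time-average of $c(t)$ converges to $\Lambda$.

Since \eqref{eq:J} takes the upper limit for each source separately, it remains to note that each source's time-average has a limit under $\pi^W$. If $\pi^W$ switches from source $2$ to source $1$ infinitely often, it revisits the state $(1,2)$ and is eventually periodic. Otherwise it eventually stays with one source, and each sequence $f_i(A_i(t))$ is eventually monotone. In both cases the limits exist, so $J(\pi^W)=\Lambda$. \hfill$\blacksquare$

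\end{document}
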